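\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EQ}{\mathbb E_{\mathbb Q}}
\newcommand{\bS}{\mathbf S}
\newcommand{\bfm}{\mathbf m}
\newcommand{\cA}{\mathcal A}
\newcommand{\snr}{\mathsf{snr}}

\begin{document}
\title{Exact Capacity Scaling Laws for Finite Antenna MIMO Amplify-and-Forward Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simmons, Coon and Warsi showed that the capacity $c_{n,i}$ of the $i$th eigenchannel of an $n$-hop, $d\times d$ Rayleigh-faded amplify-and-forward network is almost surely $\exp(n\min\{0,2\lambda_i\}+o(n))$, where $\lambda_i$ is the $i$th Lyapunov exponent. We strengthen this law in three ways. First, we prove it for every stationary ergodic fading process with a logarithmic moment, allowing singular channels and repeated exponents. Second, for independent hops from a broad class that includes Rayleigh, Rician and Nakagami fading, we identify the $o(n)$ term up to $O(\log n)$ and find its limit law. Third, for the same class, we prove that the ergodic capacity of every eigenchannel satisfies $\E c_{n,i}\sim C_in^{-\kappa_i}\varrho_i^n$, and we determine $\varrho_i$ and $\kappa_i$ for every value of the gain. There are five regimes, and $\kappa_i\in\{0,\frac12,1,\frac32\}$.
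\end{abstract}

\section{Introduction}

Suppose that a source reaches its destination over $n$ multiple-input multiple-output (MIMO) hops, with $d$ antennas at every node, and that each relay only rescales what it hears. Under such amplify-and-forward (AF) relaying, noise accumulates and the channel matrices multiply, so the $d$ eigenchannels degrade at different speeds.

Most analyses of this effect let the number of antennas \cite{YL,WW,GVR} or the signal-to-noise ratio (SNR) \cite{YB} grow, or treat two hops \cite{Jin}. For fixed $d$ and growing $n$, Simmons, Coon and Warsi viewed the network as a random dynamical system (RDS). Their main result \cite[Thm.~2]{SCW} states that, under independent Rayleigh fading,
\begin{equation}\label{scw}
\lim_{n\to\infty}\tfrac1n\log c_{n,i}=\min\{0,2\lambda_i\}\quad\text{almost surely (a.s.).}
\end{equation}
The approach was later applied to cooperative networks \cite{SC}, but we know of no sharpening of \eqref{scw}. Three questions remain. Although \cite{SCW} remarks that other fading laws can be treated, its argument uses independent, invertible channels with distinct exponents. Are these needed? What is hidden in the factor $e^{o(n)}$, which leaves open whether $c_{n,i}\to0$ when $\lambda_i\ge0$? And how does the ergodic capacity $\E c_{n,i}$, the relevant rate under fast fading, scale? We answer all three.

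Related problems have been studied elsewhere. The SNR matrix has the form of a Kalman filter covariance for noiseless dynamics, and the upper bound in \eqref{scw} is known in that setting \cite{Boc}. Its inverse is a partial sum of a matrix perpetuity \cite{GBL,KS}. For $d=1$, the mean capacity is an expected exponential functional of a random walk. Its regimes are then familiar from branching processes in a random environment \cite{Koz,Hir,GL,Xu}, a theory that extends to finite Markov environments \cite{GLL} and to norms of products of nonnegative matrices \cite{VW,VD,PP}. Those results concern the top exponent. Here we treat every eigenvalue, for complex matrices, and the lower eigenchannels turn out to obey different laws.

From that literature we borrow the scheme of tilting a walk, conditioning it to stay positive, and examining its two ends. We also use triangular coordinates \cite{New}, transfer operators \cite{BQ} and Nummelin's splitting \cite{Num}. The central limit theorem for the singular values of the noiseless product is classical \cite{BQ}.

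\subsection{Notation and Definitions}
The singular values of $A$ are $\sigma_1(A)\ge\dots\ge\sigma_d(A)$, and $\|\wedge^jA\|=\sigma_1(A)\cdots\sigma_j(A)$, with $\|\wedge^0A\|=1$. We write $\preceq$ for the order on Hermitian matrices, $e_i$ for the $i$th basis vector, $\psi$ for the digamma function, and $a_n\sim b_n$ if $a_n/b_n\to1$. Positive constants $c,C$ may change from line to line.

\subsection{Paper Layout}
Sections \ref{s:model} and \ref{s:key} give the model and summarize the results. Section \ref{s:rds} collects the RDS tools, and Section \ref{s:cap} states the theorems. Sections \ref{s:app} and \ref{s:num} specialize them to Rayleigh fading, and Section \ref{s:conc} concludes. The longer proofs are in the appendices.

\section{System Model}\label{s:model}

The source sends $X_0\sim\mathcal{CN}(0,I_d)$, and node $k$ holds
\begin{equation}\label{model}
X_k=A_kX_{k-1}+Z_k.
\end{equation}
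Given the random $d\times d$ matrices $A_k$ and $B_k\succ0$, the noises $Z_k\sim\mathcal{CN}(0,B_k)$ are independent of each other and of $X_0$. An AF network with channels $H_k$, gains $\alpha_k$, source power $p_0$ and noise power $n_0$ has $A_k=\alpha_kH_k$ and $B_k=(dn_0/p_0)\alpha_k^2I$. The covariance formulas in \cite{SCW} correspond to $B_k=(n_0/p_0)I$. Our results cover both conventions.

Put $P_{n,k}=A_n\cdots A_{k+1}$ and $P_n=P_{n,0}$. The noise covariance and the SNR matrix are
\[
\mathcal N_n=\sum_{k=1}^nP_{n,k}B_kP_{n,k}^\dagger,\qquad G_n=P_n^\dagger\mathcal N_n^{-1}P_n.
\]
Let $\gamma_{n,1}\ge\dots\ge\gamma_{n,d}$ be the eigenvalues of $G_n$. As in \cite{SCW}, capacity refers to the white Gaussian input, so $c_{n,i}=\log(1+\gamma_{n,i})$ and $c_n=\sum_ic_{n,i}$. If the $A_k$ are invertible, then
\begin{equation}\label{inv}
G_n^{-1}=\sum_{k=1}^nP_k^{-1}B_k(P_k^{-1})^\dagger.
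\end{equation}

\begin{definition}\label{reg}
The network is \emph{regular} if the pairs $(A_k,B_k)$ are i.i.d., $A_1$ has a density on $\mathbb C^{d\times d}$ that is positive almost everywhere in some ball about $0$, and for some $\varepsilon\in(0,1]$,
\[
\E\big[\|A_1\|^{2+\varepsilon}+\|A_1^{-1}\|^\varepsilon+\|B_1\|^\varepsilon+\|B_1^{-1}\|^\varepsilon\big]<\infty,\qquad\E\|G_1\|<\infty.
\]
\end{definition}

For example, let $\alpha_k=(u+v\|H_k\|_F^2)^{-1/2}$ with $u>0$. This is fixed gain for $v=0$ and variable gain for $v>0$. The map $H\mapsto\alpha H$ is a diffeomorphism onto the whole space or a ball. So the network is regular if the $H_k$ are i.i.d., their density is positive almost everywhere near $0$, and $\E[\|H_1\|^{2+\varepsilon}+\|H_1^{-1}\|^\varepsilon]<\infty$. This covers every nondegenerate Gaussian law (Rayleigh or Rician, with spatial correlation) and independent Nakagami entries with uniform phases.

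\section{Key Results}\label{s:key}
\begin{itemize}
\item Theorem \ref{t1} proves \eqref{scw} for stationary ergodic fading, and shows that $c_{n,i}$ has a positive limit if $\lambda_i>0$.
\item Theorem \ref{t2} shows that, in a regular network, $c_{n,i}$ equals $\min_{k\le n}\sigma_i(P_k)^2$ up to a polynomial factor. The fluctuations of $\log c_{n,i}$ are Gaussian if $\lambda_i<0$ and half-Gaussian if $\lambda_i=0$.
\item Theorem \ref{t3}, our main result, gives an asymptotic equivalent of $\E c_{n,i}$ for every regular network and every $i$, including the boundary cases.
\end{itemize}

\section{Random Dynamical Systems}\label{s:rds}

\subsection{Preliminary RDS Results}

\begin{fact}[\cite{KM}; {\cite[Thm.~1.1]{GK}}, applied to $\log\|\wedge^iP_n\|$]\label{f1}
Let $(A_k)$ be stationary and ergodic with $\E\log^+\|A_1\|<\infty$, so that the Lyapunov exponents $\lambda_i=\lim n^{-1}\log\sigma_i(P_n)\in[-\infty,\infty)$ exist a.s. If $\lambda_i>-\infty$, then a.s.\ there are numbers $\epsilon_k\to0$ and infinitely many $m$ such that
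\[
\|\wedge^iP_{m,k}\|\le\|\wedge^iP_m\|\,e^{-k(\lambda_1+\dots+\lambda_i-\epsilon_k)}\quad\text{for all }k\le m.
\]
\end{fact}

\begin{fact}[Gelfand--Naimark, Harish-Chandra; {\cite[Ch.~IV]{Hel}}]\label{f2}
For invertible $P$ and Haar unitary $K$, write $PK=K'R$ with $K'$ unitary and $R$ upper triangular with positive diagonal. Then $\phi_s(P)=\E_K\prod_jR(j,j)^{2s_j}$ is a symmetric function of $(s_1-1,\dots,s_d-d)$.
\end{fact}

\begin{fact}\label{f3}
Let $\mathbf W_j$ be a centered random walk in $\mathbb R^d$ whose steps have all moments and nonsingular covariance. Let $W_j$ be a nonzero linear functional of it, and $\tau_x=\min\{j:x+W_j\le0\}$ for $x>0$.
\begin{enumerate}
\item $\mathbb P(\tau_x>N)\le C(1+x)N^{-1/2}$, and $N^{1/2}\mathbb P(\tau_x>N)$ has a positive limit \cite{Koz}.
\item $\mathbb P(\tau_x>N,\,W_N\le y)\le C_x(1+y)^2N^{-3/2}$ for $y\ge0$ \cite[Sec.~2]{AS}.
\item Given $\tau_x>N$, the path $\mathbf W_{\lfloor N\cdot\rfloor}/\sqrt N$ converges in law to the Brownian meander of the half-space, whatever $x$ is \cite{Bol}, \cite[Thm.~1]{DW}. The final height of this meander has a density on $(0,\infty)$.
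\end{enumerate}
\end{fact}

\subsection{On the Spectrum of the SNR Matrix}

Our first lemma is deterministic and needs no invertibility.

\begin{lemma}\label{l1}
For $1\le k\le n$ we have $G_n\preceq G_k\preceq P_k^\dagger B_k^{-1}P_k$. If $m\ge n$ and $\sigma_i(P_m)>0$, then
\begin{equation}\label{wedge}
\frac1{\gamma_{n,i}}\le\sum_{k=1}^n\|B_k\|\left(\frac{\|\wedge^{i-1}P_k\|\,\|\wedge^iP_{m,k}\|}{\|\wedge^iP_m\|}\right)^2.
\end{equation}
\end{lemma}
\begin{IEEEproof}
We have $v^\dagger G_nv=\sup_w|wP_nv|^2/(w\mathcal N_nw^\dagger)$, the supremum being over row vectors. The first statement follows from $\mathcal N_n\succeq P_{n,k}\mathcal N_kP_{n,k}^\dagger$ and $\mathcal N_k\succeq B_k$.

Let $F$ be an $i$-dimensional space of row vectors on which $P_m$ has its $i$ largest singular values, and put $F_k=FP_{m,k}$. The singular values of $P_k$ on $F_k$ have product at least $\|\wedge^iP_m\|/\|\wedge^iP_{m,k}\|$, and the largest $i-1$ have product at most $\|\wedge^{i-1}P_k\|$. Hence, for $w\in F_n$, the ratio $|wP_{n,k}|/|wP_n|$ is at most the fraction in \eqref{wedge}. So the right side of \eqref{wedge} bounds $w\mathcal N_nw^\dagger/|wP_n|^2$ on $F_n$, and the min--max principle applies.
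\end{IEEEproof}

\begin{lemma}\label{l2}
In a regular network, the limit
\[
\Lambda_i(t)=\lim_{n\to\infty}\tfrac1n\log\E\,\sigma_i(P_n)^{2t},\qquad0\le t<1,
\]
exists and extends analytically to a neighborhood of $[0,1]$. Moreover, $\Lambda_i'(0)=2\lambda_i$, and $\Lambda_i''>0$ on $[0,1]$.
\end{lemma}
\begin{IEEEproof}See Appendix \ref{aB}.\end{IEEEproof}

\section{Capacity Scaling}\label{s:cap}

\begin{theorem}\label{t1}
Let $A_k=\alpha_kH_k$, where $(H_k)$ is stationary and ergodic with $\E\log^+\|H_1\|<\infty$. Let the $\alpha_k>0$ be any random variables for which $n^{-1}\sum_{k\le n}\log\alpha_k$ converges a.s.\ to a finite constant, and let $\log\|B_k^{\pm1}\|=o(k)$ a.s. Then \eqref{scw} holds for every $i$, with $\lambda_i=\lim n^{-1}\log\sigma_i(P_n)$. If $\lambda_i>0$, then $c_{n,i}$ decreases a.s.\ to a strictly positive limit.
\end{theorem}
\begin{IEEEproof}See Appendix \ref{aA}.\end{IEEEproof}

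Hop-dependent powers and path losses can be absorbed into $\alpha_k$, so this contains \cite[Thm.~2]{SCW}.

\begin{theorem}\label{t2}
In a regular network, a.s.,
\begin{equation}\label{bottle}
\log c_{n,i}=2\min_{1\le k\le n}\log\sigma_i(P_k)+O(\log n).
\end{equation}
There is a nondegenerate Brownian motion $\mathcal B$ in $\mathbb R^d$, with $\operatorname{Var}\mathcal B_i(1)=\Lambda_i''(0)$, such that, in law and jointly in $i$,
\[
\frac{\log c_{n,i}-n\min\{0,2\lambda_i\}}{\sqrt n}\longrightarrow
\begin{cases}0,&\lambda_i>0,\\ \min_{0\le u\le1}\mathcal B_i(u),&\lambda_i=0,\\ \mathcal B_i(1),&\lambda_i<0.\end{cases}
\]
\end{theorem}
\begin{IEEEproof}See Appendix \ref{aC}.\end{IEEEproof}

\begin{theorem}\label{t3}
In a regular network, let $t_i$ minimize $\Lambda_i$ over $[0,1]$. There is a constant $C_i\in(0,\infty)$ such that
\begin{equation}\label{main}
\E c_{n,i}\sim C_i\,n^{-\kappa_i}e^{n\Lambda_i(t_i)},
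\end{equation}
where $\kappa_i$ is given by the following table.
\begin{center}
\begin{tabular}{c|c|c|c|c}
Regime&Condition&$t_i$&$\kappa_i$, $i=1$&$\kappa_i$, $i\ge2$\\\hline
I&$\lambda_i>0$&$0$&$0$&$0$\\
II&$\lambda_i=0$&$0$&$1/2$&$1/2$\\
III&$\lambda_i<0<\Lambda_i'(1)$&in $(0,1)$&$3/2$&$3/2$\\
IV&$\Lambda_i'(1)=0$&$1$&$1/2$&$1$\\
V&$\Lambda_i'(1)<0$&$1$&$0$&$1/2$
\end{tabular}
\end{center}
\end{theorem}
\begin{IEEEproof}See Appendix \ref{aD}.\end{IEEEproof}

\subsection{A Brief Discussion of Theorems \ref{t2} and \ref{t3}}

Since $c_{n,1}\le c_n\le dc_{n,1}$, summing \eqref{main} shows that $\E c_n$ obeys the law for $i=1$, possibly with another constant. If $\lambda_i<0$, strict convexity gives $\Lambda_i(t_i)>2\lambda_i$, so the ergodic capacity is exponentially larger than \eqref{scw} suggests. At the operating point $\lambda_1=0$ singled out in \cite{SCW}, the capacity still vanishes: its logarithm is of order $-\sqrt n$ and its mean is of order $n^{-1/2}$.

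The extra factor $n^{-1/2}$ for $i\ge2$ in regimes IV and V has no scalar analogue. When realizations are weighted by the $i$th SNR, Fact \ref{f2} forces modes $i-1$ and $i$ to grow at the same rate. The extra factor is the probability that they nevertheless stay in order. Some nondegeneracy assumption is needed for this. If $A_k$ and $B_k$ are multiples of $I$, all eigenchannels coincide and the last column fails.

\section{Applications of Theorems \ref{t2} and \ref{t3}}\label{s:app}

Let the $H_k$ be independent with i.i.d.\ $\mathcal{CN}(0,\mu)$ entries. The triangular factors of Appendix \ref{aB} are then i.i.d.\ across hops. For $H_k/\sqrt\mu$, their squared diagonal entries are independent gamma variables of shapes $d_i=d-i+1$. Also, $H_k/\|H_k\|_F$ is independent of $\|H_k\|_F$. By \eqref{minor}, both fixed and variable gain therefore have
\[
e^{\Lambda_i(t)}=\frac{\Gamma(d_i+t)\,\Gamma(d^2)}{\Gamma(d_i)\,\Gamma(d^2+t)}\,\E\|A_1\|_F^{2t}.
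\]

\subsection{Fixed Gain}
With $\mathsf g=\alpha^2\mu$, we get $e^{\Lambda_i(t)}=\mathsf g^t\Gamma(d_i+t)/\Gamma(d_i)$. The coordinates of $\mathcal B$ are independent, with variances $\psi'(d_i)$. Moreover, $2\lambda_i=\log\mathsf g+\psi(d_i)$ and $\Lambda_i'(1)=2\lambda_{i-1}$, where $\lambda_0$ is defined by the same formula. So the signs of two adjacent Lyapunov exponents decide the regime. In particular,
\[
\E c_{n,i}\sim C_in^{-1/2}\big(\mathsf g(d-i+1)\big)^n\qquad\text{if }i\ge2\text{ and }\lambda_{i-1}<0.
\]

\subsection{A Threshold at Constant Power}
If every fixed-gain node has average power $p_0$, then $\mathsf gd=\snr/(1+\snr)$, where $\snr=p_0\mu/n_0$. Since $\psi(d)<\log d<\psi(d+1)$, we have $\lambda_1<0$, and $\lambda_0$ changes sign at $\snr^*=d/(e^{\psi(d+1)}-d)$. Hence
\[
\E c_n\sim C\times\begin{cases}
\big(\snr/(1+\snr)\big)^n,&\snr<\snr^*,\\
n^{-1/2}\big(\snr/(1+\snr)\big)^n,&\snr=\snr^*,\\
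n^{-3/2}\big(\min_{0<t<1}\mathsf g^t\Gamma(d+t)/\Gamma(d)\big)^n,&\snr>\snr^*.
\end{cases}
\]
Below the threshold, the decay rate of the ergodic capacity does not depend on $d$, although the almost sure rate does.

\section{Numerical Illustration}\label{s:num}

The fixed-gain example of \cite{SCW} has $d=4$ and $\snr=1$, so $\mathsf g=1/8$ and $\snr^*\approx7.86$. Evaluating the formulas above gives the following.
\begin{center}
\begin{tabular}{l|cccc}
$i$&1&2&3&4\\\hline
Almost sure factor per hop, $e^{2\lambda_i}$&0.439&0.315&0.191&0.070\\
Variance $\Lambda_i''(0)$&0.284&0.395&0.645&1.645\\
Order of $\E c_{n,i}$&$2^{-n}$&$n^{-1/2}(3/8)^n$&$n^{-1/2}4^{-n}$&$n^{-1/2}8^{-n}$
\end{tabular}
\end{center}

\section{Conclusion}\label{s:conc}

The Lyapunov law \eqref{scw} holds for stationary ergodic fading. For regular networks, we have found its second-order term and the exact asymptotic form of every ergodic eigenchannel capacity. The constants $C_i$ arise as limits of expectations, and we have no closed form for them. Estimates that are uniform in $d$, or across the boundaries between regimes, remain open.

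\appendices

\section{Proof of Theorem \ref{t1}}\label{aA}

By Lemma \ref{l1}, $\gamma_{n,i}$ is nonincreasing in $n$ and is at most $\|B_n^{-1}\|\sigma_i(P_n)^2$. Thus $\limsup n^{-1}\log\gamma_{n,i}\le\min\{0,2\lambda_i\}$, which settles the case $\lambda_i=-\infty$.

Otherwise, apply Fact \ref{f1} to $(H_k)$. Its conclusion passes to $(A_k)$, because the scalars multiply $\|\wedge^iP_{m,k}\|/\|\wedge^iP_m\|$ by $(\alpha_1\cdots\alpha_k)^{-i}$. Choosing one of its times $m\ge n$ in \eqref{wedge}, we get
\[
1/\gamma_{n,i}\le\sum_{k=1}^ne^{-2k\lambda_i+o(k)},
\]
where the $o(k)$ term does not depend on $n$. This gives the matching lower bound on $\gamma_{n,i}$, and the sum is bounded if $\lambda_i>0$. Finally, $\gamma_{n,i}/(1+\gamma_{1,i})\le c_{n,i}\le\gamma_{n,i}$.

\section{Proof of Lemma \ref{l2}}\label{aB}

This appendix also sets up the remaining proofs. Fix $q\in\{2,3\}$ and merge each $q$ consecutive hops into one \emph{step}. A step again has the form \eqref{model}, with its pair distributed as $(P_q,\mathcal N_q)$. Its matrix has a density, and the first moment condition of Definition \ref{reg} persists. From now on $A_k,B_k,P_k$ refer to steps, while the indices of $G$, $\gamma$ and $c$ still count hops.

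\subsection{Triangular Coordinates}
Let $K_0$ be a Haar unitary independent of the network. Define unitary \emph{frames} $K_k$ and upper triangular $R_k$ with positive diagonal by $A_kK_{k-1}=K_kR_k$. Put
\[
S_k^{(j)}=\sum_{l\le k}2\log R_l(j,j),\qquad\bS_k=(S_k^{(j)})_{j\le d},\qquad\ell_k=\max\{L,\log\|A_k^{\pm1}\|,\log\|B_k^{\pm1}\|\},
\]
with $L\ge1$ chosen below. Fix $i$ and write $S_k=S_k^{(i)}$ and, if $i\ge2$, $D_k=S_k^{(i-1)}-S_k^{(i)}$.

Let $\nu$ be the law of an upper triangular $R$ with independent entries, each $2\log R(j,j)$ being uniform on a unit interval and each entry above the diagonal being uniform on a disc. Choose these sets so that $\|R\|$ is small. We claim that for large $L$, uniformly in $K_0$,
\begin{equation}\label{doeb}
\mathbb P\big((K_1,R_1)\in\cdot\,,\ \ell_1=L\mid K_0\big)\ge c\,(\mathrm{Haar}\otimes\nu).
\end{equation}
Let $f$ be the one-hop density relative to Haar measure on $GL_d(\mathbb C)$. As $f>0$ almost everywhere near $0$, the convolution $f^{*q}$ is positive at every invertible matrix of small norm. Restrict the hop to the event $\|A^{\pm1}\|,\|B^{\pm1}\|\le M$, and cap the resulting density at $M$ to obtain $f_M$. The functions $f_M^{*q}$ are continuous and increase to $f^{*q}$. So one of them is bounded below on the compact set of all $K'RK^\dagger$ with $K,K'$ unitary and $R\in\operatorname{supp}\nu$. Haar measure has a continuous positive density in the coordinates $(K',R)$, and \eqref{doeb} follows.

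\subsection{Change of Measure}
On continuous functions of the frame, define
\[
\mathcal P_s\varphi(K)=\E\big[e^{\langle s,\bS_1\rangle}\varphi(K_1)\mid K_0=K\big].
\]
Since $\|A_1^{-1}\|^{-1}\le R_1(j,j)\le\|A_1\|$, this operator is bounded and analytic in $s$ near the segment $\{te_i:0\le t\le1\}$. It is compact. Indeed, replacing the density of $A_1$ by continuous functions with compact support in $GL_d(\mathbb C)$ approximates it in norm by operators with continuous kernels. For real $s$ it is strongly positive, by \eqref{doeb}. By the Krein--Rutman theorem, it has a simple leading eigenvalue $e^{\Lambda(s)}$ with an eigenfunction $h_s>0$, and both depend analytically on $s$.

Fix $s=te_i$ with $t\in[0,1]$. Let $\Q$ be the Markov law whose density on the first $n$ steps is
\[
e^{tS_n-n\Lambda(s)}h_s(K_n)/h_s(K_0).
\]
By H\"older's inequality, $\ell_k$ has an exponential moment under $\Q$, uniformly in the past. For small $u\in\mathbb R^d$ we have $h_{s+u}/h_s=e^{O(|u|)}$, and so
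\begin{equation}\label{mgf}
\EQ e^{\langle u,\bS_l-\bS_k\rangle}=e^{(l-k)(\Lambda(s+u)-\Lambda(s))+O(|u|)}.
\end{equation}

Let $\bfm=(m_j)=\nabla\Lambda(s)$. Let $20d\delta$ be the least nonzero number among $1$, the $|m_j|$ and the $|m_j-m_{j+1}|$. For an interval $J$ of steps, let $\zeta(J)$ be the least $z$ such that $\ell_l\le z$ on $J$ and
\[
|\bS_l-\bS_k-(l-k)\bfm|_\infty\le z+\delta(l-k)\quad\text{whenever }(k,l]\subset J.
\]
Chernoff's bound, \eqref{mgf} and a sum over subintervals give
\begin{equation}\label{zeta}
\Q(\zeta(J)>z)\le C|J|e^{-cz}.
\end{equation}
In the same way, $\bS_n/n\to\bfm$ a.s.\ under $\Q$.

\subsection{Regeneration}
The bound \eqref{doeb} also holds under $\Q$, with some constant $p\le1/2$. We may therefore generate the steps by tossing independent coins with head probability $p$. At a \emph{head}, $(K_k,R_k)$ is drawn from $\mathrm{Haar}\otimes\nu$ independently of the past, and $\ell_k=L$. The matrix $B_k$ is then a function of $K_{k-1},R_k,K_k$ and an auxiliary random variable attached to the head. At a tail we use the residual kernel, which is at most twice the original one.

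A \emph{run} is a maximal, possibly empty, string of tails, together with its frames. Every run starts from a fresh Haar frame. So, given the coins, the runs and the head matrices $R_k$ are independent, and the law of a run depends only on its length.

A \emph{block} consists of a run and the next head. The blocks are i.i.d. The same is true if we read the steps backwards from time $n$, until we reach the start. The increment of $\bS_k-k\bfm$ over a block has all moments, and it is centered by the law of large numbers. Its covariance is nonsingular, because the head contributes an independent summand with a density. Hence $\bS_k-k\bfm$ satisfies Donsker's theorem with a nonsingular covariance. By \eqref{mgf}, that covariance is $\nabla^2\Lambda(s)$.

\subsection{The Order of the Drifts}
We claim that
\begin{equation}\label{order}
m_j>m_{j+1}\text{ for all }j<d,\quad\text{except that }m_{i-1}=m_i\text{ if }t=1\text{ and }i\ge2.
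\end{equation}
Put $s(u)=s-u(e_j-e_{j+1})$. The function $u\mapsto n^{-1}\log\E\phi_{s(u)}(P_n)\in(-\infty,\infty]$ is convex. By Fact \ref{f2}, it is symmetric about $u_0=(s_j-s_{j+1}+1)/2$, and hence nonincreasing for $u\le u_0$. Near $u=0$ it converges to $\Lambda(s(u))$, which is strictly convex and has derivative $m_{j+1}-m_j$ at $0$. If $u_0>0$, this derivative must be negative. Otherwise $j=i-1$, $t=1$ and $u_0=0$, and the derivative vanishes by symmetry.

\subsection{Completion of the Proof}
The Cauchy--Binet formula gives $\eta_j\|\wedge^jP_n\|^2\le e^{S_n^{(1)}+\dots+S_n^{(j)}}\le\|\wedge^jP_n\|^2$. Under $\mathbb P$, $\eta_j$ is the squared modulus of the leading $j\times j$ minor of a Haar unitary independent of $P_n$, with $\eta_0=1$. Thus
\begin{equation}\label{minor}
\eta_i\,\sigma_i(P_n)^2\le e^{S_n}\le\sigma_i(P_n)^2/\eta_{i-1}.
\end{equation}
For $j<d$, $\eta_j$ is a product of independent $\mathrm{Beta}(l,d-j)$ variables, $1\le l\le j$, so $\E\eta_j^{-t}<\infty$ for $t<1$. For such $t$, therefore, $\E\sigma_i(P_n)^{2t}$ is within constant factors of $e^{n\Lambda(te_i)}$. Independent extra hops, fewer than $q$, change it by bounded factors. So $\Lambda_i(t)=\Lambda(te_i)/q$, which is analytic with positive second derivative. At $t=0$, \eqref{minor} gives $m_i=2q\lambda_i$. This proves Lemma \ref{l2}.

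\section{Proof of Theorem \ref{t2}}\label{aC}

\subsection{A Gram Representation}
Write $R_l\cdots R_{k+1}=\Delta_l\Delta_k^{-1}U_{l,k}$, where $\Delta_k=\operatorname{diag}(e^{S_k^{(j)}/2})$ and $U_{l,k}$ is unit upper triangular with rows $U_{l,k}^{(j)}$. Define sequences of row vectors
\[
g_j(k)=e^{-S_k^{(j)}/2}\,U_{n,k}^{(j)}\,(K_k^\dagger B_kK_k)^{1/2},\qquad1\le k\le n,
\]
with the $\ell^2$ norm. Since $U_{n,0}(R_k\cdots R_1)^{-1}=\Delta_k^{-1}U_{n,k}$, \eqref{inv} gives, for every row vector $w$,
\begin{equation}\label{gram}
(wU_{n,0})\,K_0^\dagger G_{qn}^{-1}K_0\,(wU_{n,0})^\dagger=\Big\|\sum_jw_jg_j\Big\|^2.
\end{equation}
The reciprocal SNRs are thus the eigenvalues of this form relative to $|wU_{n,0}|^2$.

\begin{claim}\label{rows}
Let $t\in[0,1]$. Suppose that $\zeta_k\ge1$ and that, for $k\le l\le n$ with $l\ge1$, both $\ell_l$ and $|\bS_l-\bS_k-(l-k)\bfm|_\infty$ are at most $\zeta_k+2\delta(l-k)$. Then, for $l>k$,
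\[
|U_{l,k}^{(a)}-U_{l-1,k}^{(a)}|\le e^{C\zeta_k-c(l-k)},\quad\text{and hence}\quad|U_{l,k}^{(a)}|\le e^{C\zeta_k},
\]
unless $t=1$ and $a=i-1$. For that row, the first bound holds with the additional term $e^{C\zeta_k+2\ell_l+(D_k-D_{l-1})/2}$.
\end{claim}
\begin{IEEEproof}
With $D^{ab}=S^{(a)}-S^{(b)}$, multiplication by $R_l$ gives
\begin{equation}\label{rec}
U_{l,k}^{(a)}-U_{l-1,k}^{(a)}=\sum_{b>a}\frac{R_l(a,b)}{R_l(a,a)}\,e^{-(D_{l-1}^{ab}-D_k^{ab})/2}\,U_{l-1,k}^{(b)}.
\end{equation}
The fraction has modulus at most $e^{2\ell_l}$. With $z=\zeta_k+2\delta(l-k)$, the coefficient of $U^{(b)}_{l-1,k}$ is therefore at most $e^{3z-(m_a-m_b)(l-1-k)/2}$. As $m_a\ge m_b$, downward induction on $a$ gives $|U_{l,k}^{(a)}|\le Ce^{3(d-a)z}$. Insert this into \eqref{rec}. Each term with $m_a>m_b$ is at most $Ce^{3d\zeta_k-4d\delta(l-k)}$. By \eqref{order}, the only other term has $t=1$ and $(a,b)=(i-1,i)$, and there we use $|U_{l-1,k}^{(i)}|\le e^{C\zeta_k}$.
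\end{IEEEproof}

\subsection{Completion of the Proof}
Take $t=0$, so that $\Q=\mathbb P$. By \eqref{zeta} and the Borel--Cantelli lemma, $\zeta([1,n])=O(\log n)$ a.s. Claim \ref{rows}, with $\zeta_k=\zeta([1,n])$, gives $\|U_{l,k}^{\pm1}\|\le n^C$ for all $k\le l\le n$ and large $n$. By \eqref{order}, also $S_k^{(j)}\ge S_k^{(j+1)}-C\log n$. Hence
\[
2\log\sigma_i(P_k)=S_k+O(\log n)\quad\text{uniformly in }k\le n.
\]
Lemma \ref{l1} now gives $\log\gamma_{qn,i}\le\min_{k\le n}S_k+O(\log n)$. For the reverse inequality, restrict \eqref{gram} to vectors $w$ supported on the first $i$ coordinates:
\[
1/\gamma_{qn,i}\le\|U_{n,0}^{-1}\|^2\sum_{j\le i}\|g_j\|^2\le n^C\max_{k\le n}e^{-S_k}.
\]
The SNRs are monotone in the number of hops, one hop changes $\log\sigma_i$ by $O(\log n)$, and $\log c_{n,i}=\log\gamma_{n,i}+O(1)$. This proves \eqref{bottle}. If $\lambda_i>0$, then $\min_kS_k=O(1)$. If $\lambda_i<0$, then $\min_kS_k=S_n+O(\log n)$. The limit law follows in all three cases from Donsker's theorem for $\bS$.

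\section{Proof of Theorem \ref{t3}}\label{aD}

Regime I follows from Theorem \ref{t1} and dominated convergence. In the other regimes, take $t=t_i$ and $\kappa=\kappa_i$. Then $m_i=q\Lambda_i'(t)$ is zero in regimes II--IV and negative in regime V.

\subsection{Reduction to Three Claims}
Fix $1\le r\le q$, and put $G=G_{qn+r}$ and $\gamma=\gamma_{qn+r,i}$. By \eqref{inv}, the last $r$ hops have the effect of adding to $B_n$ an independent matrix $B^*$ distributed as $G_r^{-1}$. With this change in $g_j(n)$, \eqref{gram} holds for $G$. We keep $B^*$ independent under $\Q$. Since $G_r\preceq G_1$, the variable $\rho=\|(B^*)^{-1}\|$ is integrable.

Let $\mathcal V$ be the span of the first $i$ columns of $K_0$. Let $\chi$ be the squared cosine of the largest principal angle between $\mathcal V$ and the span of the top $i$ eigenvectors of $G$. Then
\begin{equation}\label{chi}
\chi\gamma\le v^\dagger Gv/|v|^2\quad\text{for all nonzero }v\in\mathcal V.
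\end{equation}
By Haar invariance, $\E[\chi\mid G]$ is a constant $\chi_0>0$ depending only on $d$ and $i$. Therefore
\begin{equation}\label{tilt}
\chi_0\,\E c_{qn+r,i}=e^{qn\Lambda_i(t)}\,\EQ\Phi_n,\qquad\Phi_n=\frac{h_s(K_0)}{h_s(K_n)}\,e^{-tS_n}\chi\log(1+\gamma).
\end{equation}

Let $N=\lfloor pn/5\rfloor$. The \emph{left part} consists of the first $N$ blocks, and the \emph{right part} of the first $N$ blocks read backwards from $n$. Outside an event of probability $O(e^{-cn})$, each has at most $n/4$ steps. Up to this event, the two parts are independent strings of i.i.d.\ blocks. Given both, the \emph{middle} is a fresh copy of the chain, of the remaining length.

We use the following conditions, in which $Y=S$ if $t<1$ and $Y=D$ if $t=1$:
\begin{center}
(L) $Y_k>-x$ at every head $k$;\qquad(R) $S_{k-1}-S_n>-x$ at every head $k$;\qquad(E) $|S_n|<x$.
\end{center}
Regime II imposes (L). Regime III imposes (L) outside the right part, (R) in the right part, and (E). Regime IV imposes (L) and (R), and regime V imposes (L). In regimes IV and V, (L) is omitted if $i=1$. In each case $2\kappa$ conditions are imposed, and by \eqref{order} each concerns a walk with zero drift. Let $\cA_n(x)$ be the event that these conditions hold and that both parts have at most $n/4$ steps.

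Call a realization of $n$ steps \emph{$M$-tame} if the following hold.
\begin{enumerate}
\item $\zeta([1,u])$ and $\zeta((n-u,n])$ are at most $Mu^{1/10}$ for $1\le u\le n$.
\item If (L) is imposed, then $Y_k\ge k^{1/8}-M$ for all $k$ (in regime III, for $k\le n/2$).
\item If (R) is imposed, then $S_k-S_n\ge(n-k)^{1/8}-M$ for all $k$ (in regime III, for $k\ge n/2$).
\end{enumerate}
The \emph{end data} consist of the sequences $(K_{k-1},A_k,B_k)_{k\ge1}$ and $(K_{n-k},A_{n-k},B_{n-k})_{k\ge0}$, the matrix $B^*$ and, in regime III, the number $S_n$. Their convergence is understood coordinatewise.

\begin{claim}\label{cond}
For $x\ge1$, $\EQ[\ell_1^2;\cA_n(x)]\le Cx^3n^{-\kappa}$. For fixed $x\ge1$, $n^\kappa\Q(\cA_n(x))$ has a positive limit. Given $\cA_n(x)$, the end data converge in law, and the least $M$ for which the realization is $M$-tame is tight.
\end{claim}

\begin{claim}\label{dom}
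We have $\Phi_n\le C\ell_1(1+\rho)$ and $\lim_{x\to\infty}\limsup_nn^\kappa\EQ[\Phi_n;\cA_n(x)^c]=0$.
\end{claim}

\begin{claim}\label{cont}
Fix $M$. Along any sequence of $M$-tame realizations with $n\to\infty$ and convergent end data, $\Phi_n$ has a limit in $(0,\infty)$ that depends only on the limiting end data.
\end{claim}

These claims imply the theorem. Condition on $\cA_n(x)$. Every subsequence has a further subsequence along which the end data and the tameness constant converge jointly in law. By Skorokhod's representation and Claim \ref{cont}, $\Phi_n$ converges in law along it to a positive variable, whose law does not depend on the subsequence. Under the conditioning, $\ell_1$ is bounded in $L^2$, and $\rho$ is independent of it and integrable. So $\Phi_n$ is uniformly integrable.

Hence $n^\kappa\EQ[\Phi_n;\cA_n(x)]$ has a finite positive limit for every $x\ge1$. By Claim \ref{dom}, so does $n^\kappa\EQ\Phi_n$. By \eqref{tilt}, $n^\kappa e^{-n\Lambda_i(t)}\E c_{n,i}$ then has a finite positive limit along each residue class modulo $2$ and each class modulo $3$. Every class modulo $2$ meets every class modulo $3$ infinitely often, so the limits agree. This proves \eqref{main}.

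\subsection{Proof of Claim \ref{cond}}

\subsubsection{Upper bound}
Call the left part constrained if (L) is imposed, and the right part constrained if (R) is imposed. Within such a part, its own condition reads $\tau_x>N$ for a block walk $W_j$ as in Fact \ref{f3}. Conditioning on the first block, a constrained left part contributes the factor
\[
\EQ[\ell_1^2;\tau_x>N]\le CN^{-1/2}\,\EQ[\ell_1^2(1+x+|W_1|)]\le Cxn^{-1/2}.
\]
A constrained right part also contributes $Cxn^{-1/2}$. Given both parts, the middle contains $N$ heads except with exponentially small probability. Their contribution to $S_n$ is a sum of $N$ independent uniform variables, whose density is at most $CN^{-1/2}$. So (E) has conditional probability at most $Cxn^{-1/2}$. Multiplying these factors gives the first statement.

\subsubsection{A local invariance principle}
Let $m_i=0$, let $y_n/\sqrt n\to y$, and let $I$ be a bounded interval. Write $\hat S=S_{\lfloor n\cdot\rfloor}/\sqrt n$, let $b$ be its Brownian limit, and let $\varphi$ be the density of $b(1)$. We show that, for $F$ bounded and Lipschitz in the supremum norm,
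\begin{equation}\label{llt}
\sqrt n\,\EQ[F(\hat S);S_n\in y_n+I]\to|I|\,\varphi(y)\,\E[F(b)\mid b(1)=y].
\end{equation}
For small $\epsilon>0$, replace the increments of $S$ at the first $\lfloor\epsilon n\rfloor$ heads by their means. The resulting path $\hat S'$ is independent of the removed variables. It converges to a Gaussian process $b_\epsilon$ with independent increments, whose variance rate differs from that of $b$ only on $[0,\epsilon/p]$. The density of $v=\hat S(1)-\hat S'(1)$ converges uniformly to the centered normal density $\varphi_\epsilon$ of variance $\epsilon/12$.

Given $v$, the removed variables are bounded and exchangeable. Doob's inequality for sampling without replacement therefore bounds the conditional mean of $\sup|\hat S-\hat S'|$ by $|v|+C\sqrt\epsilon$. Integrating over $v$ first, the left side of \eqref{llt} equals
\[
|I|\,\E[F(b_\epsilon)\varphi_\epsilon(y-b_\epsilon(1))]+o(1),
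\]
up to an error of at most $C\,\E[(|y-b_\epsilon(1)|+\sqrt\epsilon)\varphi_\epsilon(y-b_\epsilon(1))]=O(\sqrt\epsilon)$. Decompose $b_\epsilon$ into its endpoint and an independent bridge, and let $\epsilon\to0$. This gives \eqref{llt}.

\subsubsection{Convergence}
First condition each constrained part on its own event $\tau_x>N$, whose probability is asymptotic to a constant times $n^{-1/2}$. For fixed $j$, its first $j$ blocks then have density
\[
\mathbf 1\{\tau_x>j\}\,\frac{\Q(\tau_{z}>N-j)|_{z=x+W_j}}{\Q(\tau_x>N)}.
\]
This converges in $L^1$, by Fact \ref{f3}.1 and dominated convergence. Given these blocks, the rescaled centered path of the part converges to a meander that does not depend on them. For an unconstrained part, the limit is Brownian motion. So any finite number of blocks at the two ends converge in total variation, asymptotically independently of the rescaled paths. The middle has $(3/5+o(1))n$ steps. Fluctuations within blocks are $o(\sqrt n)$, except with probability smaller than any power of $n$.

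Outside regime III, it remains to impose (L) beyond the left part and (R) beyond the right part, where applicable. In the limit, each says that an infimum is positive. This infimum is the final height of a meander plus an independent variable, so it has no atom. The conditions hold together with positive probability, because the meander heights are positive and the middle converges to an independent nondegenerate Brownian motion in $\mathbb R^d$. (When both are imposed, they concern the linearly independent functionals $D$ and $S$.) This proves the convergence of $n^\kappa\Q(\cA_n(x))$ and of the end data.

In regime III, suppose that the final heights of the two parts, divided by $\sqrt n$, tend to $u,v>0$. Apply \eqref{llt} to the middle. The conditional probability that (L) holds there and that $S_n\in I$ is asymptotic to $|I|\,\mathfrak p(u,v)n^{-1/2}$. Here $\mathfrak p(u,v)>0$ is the transition density, at time $3/5$, of $b$ killed at $0$. The bound in step 1 allows us to integrate over the two parts. Both convergences follow, and $S_n$ is asymptotically uniform on $(-x,x)$.

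\subsubsection{Tameness}
Consider one of the two parts. Let $E_j$ be the event that its first $j$ blocks contain more than $2j/p$ steps, or its $j$th block contains more than $j^{1/10}$ steps, or $\zeta$ of its first $j$ blocks exceeds $j^{1/10}$. By \eqref{zeta}, $\Q(E_j)$ decays faster than any power of $j$. This suffices for an unconstrained part. For a constrained part, the Markov property at $j$, Fact \ref{f3} and the Cauchy--Schwarz inequality give
\[
\Q\big(\tau_x>N,\ E_j\cup\{W_j<j^{1/7}\}\big)\le C_x\,j^{3/7-3/2}(N-j+1)^{-1/2}.
\]
The sum over $J\le j\le N$ is at most $C_xJ^{-1/14}N^{-1/2}$. By steps 1 and 3, conditioning further on $\cA_n(x)$ changes the law of the two parts by a bounded density. So, for large $J$, with probability close to one none of these events occurs for $j\ge J$.

In that case, a step at distance $k$ from the relevant end, lying in block $j>J$, has $j-1\le k\le2j/p$. The bound on $\zeta$ holds there, and the constrained walk is at least $j^{1/7}-Cj^{1/10}\ge k^{1/8}-C$. The first $J$ blocks are tight by step 3.

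Beyond the part, we use $\zeta([1,n])\le n^{1/10}$, which fails with probability smaller than any power of $n$. There, by the limits in step 3, the constrained walk exceeds $c\sqrt n$ on the required range, with conditional probability close to one for small $c$. This proves Claim \ref{cond}.

\subsection{Proof of Claim \ref{dom}}
Put $z_k=U_{k,0}(i-1,i)$, or $z_k=0$ if $i=1$. The vector $v=K_0(R_k\cdots R_1)^{-1}e_i$ lies in $\mathcal V$, and it satisfies $|P_kv|=1$ and $|v|^2\ge e^{-S_k}(1+|z_k|^2)$. By \eqref{inv}, $G\preceq e^{\ell_k}P_k^\dagger P_k$ and $G\preceq\rho P_n^\dagger P_n$. So \eqref{chi} gives
\[
\chi\gamma\le\min\Big\{e^{3\ell_1},\ \min_{k\text{ head}}e^{L+S_k},\ \frac{\rho\,e^{S_n}}{1+|z_n|^2}\Big\}.
\]
By concavity, $\chi\log(1+\gamma)\le\log(1+\chi\gamma)\le4\ell_1\min\{1,\chi\gamma\}$.

Let $-\omega$ be the minimum of $S_k$ over the heads and $k\in\{0,n\}$, and put $\omega'=S_n+\omega$. Let $-\omega''$ be the minimum of $D_k$ over the heads and $k=0$, with $\omega''=0$ if $i=1$. All three numbers are nonnegative, and
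\begin{equation}\label{d1}
\Phi_n\le C\ell_1(1+\rho)\,e^{-(1-t)\omega-t\omega'}.
\end{equation}
This proves the first statement. For $t=1$, bounding a minimum by a geometric mean also gives
\begin{equation}\label{d2}
\Phi_n\le C\ell_1(1+\rho)\,e^{-\omega'/2}(1+|z_n|^2)^{-1/2}.
\end{equation}

Let $\mathcal G$ be generated by the coins, $B^*$, and all $\bS_k$ and $\ell_k$. For $i\ge2$, \eqref{rec} shows that
\[
z_n=\sum_{l=1}^n\frac{R_l(i-1,i)}{R_l(i-1,i-1)}\,e^{-D_{l-1}/2}.
\]
If $\omega''>0$, let $k$ be a head at which it is attained. The entry $R_k(i-1,i)$ is uniform on a disc, independently of $\mathcal G$ and of the other terms, and its coefficient is at least $ce^{\omega''/2}$. Since $1/|z|$ is locally integrable in the plane,
\[
\EQ[(1+|z_n|^2)^{-1/2}\mid\mathcal G]\le Ce^{-\omega''/2}.
\]
Let $\bar\omega$ be $\omega$, $\omega+\omega'$, $\omega'+\omega''$ and $\omega''$ in regimes II, III, IV and V, respectively. By \eqref{d1} and \eqref{d2}, $\EQ[\Phi_n\mid\mathcal G]\le C\ell_1(1+\rho)e^{-c\bar\omega}$. Outside the exponentially unlikely event that a part is too long, $\bar\omega<x-2L$ implies $\cA_n(x)$, and $\cA_n(x)\in\mathcal G$. Summing over the integer part $y$ of $\bar\omega$ and using Claim \ref{cond}, we obtain
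\[
\EQ[\Phi_n;\cA_n(x)^c]\le Cn^{-\kappa}\sum_{y\ge x-2L-1}e^{-cy}(y+2L+1)^3+O(e^{-cn})
\]
for large $x$. This proves Claim \ref{dom}.

\subsection{Proof of Claim \ref{cont}}
Constants may now depend on the sequence. The steps from $k$ to $l$ lie among the first $l$ steps and among the last $n-k+1$. So tameness gives the hypothesis of Claim \ref{rows} with
\[
\zeta_k=C(1+\min\{k,n-k\})^{1/10}.
\]
In regime V, the third tameness inequality follows from the first, with a larger constant, because $m_i<0$. For fixed $k$, Claim \ref{rows} dominates the increments of $U_{l,k}$ by a summable sequence in $l$, so $U_{n,k}$ converges. For fixed $n-k$, both $U_{n,k}$ and $\bS_n-\bS_k$ converge, being continuous functions of finitely many end data.

Put $\beta=1$ if $t<1$ and $\beta=e^{S_n/2}$ if $t=1$. Define $\tilde g_j=\beta g_j$ for $j\le i$, and $\tilde g_j=e^{S_n^{(j)}/2}g_j$ for $j>i$. For $j>i$ we have $m_j<m_i\le0$. Hence $\beta g_j=\theta_j\tilde g_j$ with $\theta_j\to\infty$, and $|\tilde g_j(k)|\le e^{C\zeta_k-c(n-k)}$. For $j\le i$, Claim \ref{rows}, \eqref{order} and tameness give
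\[
|\tilde g_j(k)|\le e^{C\zeta_k}\times\begin{cases}
e^{-ck},&t<1,\ j<i,\\
e^{-ck^{1/8}},&\text{regime II},\ j=i,\\
e^{-c\min\{k,n-k\}^{1/8}},&\text{regime III},\ j=i,\\
e^{-c(n-k)^{1/8}},&t=1,\ j=i,\\
e^{-c(n-k)^{1/8}-ck^{1/8}},&t=1,\ j<i.
\end{cases}
\]
For $j=i-1$ in the last line, we used
\[
e^{-D_k/2}|U_{n,k}^{(i-1)}|\le e^{C\zeta_k}\Big(e^{-D_k/2}+\sum_{l>k}e^{2\ell_l-D_{l-1}/2}\Big)\le e^{C\zeta_k-ck^{1/8}}.
\]

Cut each sequence at $n/2$ and index its second half by $n-k$, so that it lies in $\ell^2\oplus\ell^2$. Each coordinate converges: it either tends to zero by these bounds, or is a product of convergent factors. By dominated convergence, every $\tilde g_j$ converges in norm.

At $k=n$, the $\tilde g_j$ with $j>i$ are rows of the positive definite matrix $(K_n^\dagger(B_n+B^*)K_n)^{1/2}$. So their limits are linearly independent. The limit of $\tilde g_i$ lies outside their span. For $t=1$ this follows from the same coordinate. For $t<1$ it follows from the coordinate $k=1$, where its limit is nonzero and theirs vanish.

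Let $\Pi$ project onto the orthogonal complement of $\tilde g_{i+1},\dots,\tilde g_d$. After multiplication by $\beta^2$, the form \eqref{gram} becomes
\[
\Big\|\Pi\sum_{j\le i}w_j\tilde g_j\Big\|^2+\Big\|\sum_{j>i}\theta_jw_j'\tilde g_j\Big\|^2,
\]
where $w_j'-w_j$ is a linear form in $w_1,\dots,w_i$ with coefficients $O(1/\theta_j)$. The first term converges to a nonzero form. The least eigenvalue of the second, as a form in $w'$, tends to infinity. The reference form $|wU_{n,0}|^2$ converges to the positive definite form $|wU_\infty|^2$, where $U_\infty=\lim U_{n,0}$.

Restricting to $w'=0$ shows that the $i$ smallest relative eigenvalues stay bounded. Consequently, the span of their eigenvectors converges to $\mathcal W=\{w:w_j=0\text{ for }j>i\}$. These two subspaces give matching upper and lower bounds in the min--max principle, so
\[
\frac{\beta^2}\gamma\longrightarrow\max_{w\in\mathcal W\setminus\{0\}}\frac{\lim\|\Pi\sum_{j\le i}w_j\tilde g_j\|^2}{|wU_\infty|^2}\in(0,\infty).
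\]
The span of the top $i$ eigenvectors of $K_0^\dagger GK_0$ converges to the span of the adjoints of the first $i$ rows of $U_\infty$. Their leading $i\times i$ block is unit triangular, so $\chi$ has a positive limit.

If $t<1$, then $\gamma$ has a finite positive limit and $tS_n$ converges. If $t=1$, then $S_n\to-\infty$, so $e^{-S_n}\log(1+\gamma)$ has the same limit as $\gamma/\beta^2$. Finally, $h_s$ is continuous and positive. Hence $\Phi_n$ has a finite positive limit determined by the limiting end data. This proves Claim \ref{cont} and completes the proof of Theorem \ref{t3}.

\end{document}
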